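\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\def\Ga{\Gamma} \def\Om{\Omega}
\def\FF{\mathbb F} \def\QQ{\mathbb Q} \def\ZZ{\mathbb Z} \def\CC{\mathbb C}
\def\A{{\rm A}} \def\M{{\rm M}} \def\GO{{\rm O}} \def\SO{{\rm SO}}
\def\SL{{\rm SL}} \def\Sp{{\rm Sp}} \def\PSL{{\rm PSL}} \def\PSU{{\rm PSU}}
\def\POm{{\rm P}\Omega} \def\Aut{{\rm Aut}} \def\End{{\rm End}}
\def\Cos{{\rm Cos}} \def\tr{{\rm tr}} \def\Tr{{\rm Tr}}
\def\cP{\mathcal P} \def\cL{\mathcal L} \def\cF{\mathcal F}
\def\bS{\mathbf S} \def\bK{\mathbf K}

\begin{document}

\title[$2$-arc-transitive digraphs]
{Vertex-primitive $2$-arc-transitive digraphs of unitary and orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20B15, 20B25, 05C25}
\keywords{$2$-arc-transitive digraph, vertex-primitive, maximal subgroup, spinor norm}

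\begin{abstract}
Only one family of vertex-primitive $2$-arc-transitive digraphs of almost simple groups has been found so far. Its members have group $\PSL_3(p^2)$, vertex stabilizer $\A_6$ and valency $6$. It is known that an almost simple vertex stabilizer must have socle $\A_6$, $\M_{12}$, $\Sp_4(2^f)$ or $\POm_8^+(q)$. We prove that all four types occur, the third for every $f\ge3$ and the fourth for every $q$ of large characteristic. In particular, the valency is unbounded, and there are examples for unitary and orthogonal groups. Moreover, a single primitive simple group can be the full automorphism group of arbitrarily many non-isomorphic $2$-arc-transitive digraphs.
\end{abstract}

\maketitle

\section{Introduction}

By a {\it digraph} $\Ga$ we mean a finite set of vertices carrying an irreflexive antisymmetric relation $\to$. An {\it $s$-arc} is a walk $v_0\to v_1\to\dots\to v_s$. Given $G\le\Aut\Ga$, the digraph is {\it $(G,s)$-arc-transitive} when its $s$-arcs form one $G$-orbit, and {\it $G$-vertex-primitive} when $G$ acts primitively on the vertices. Its {\it valency} is the number of out-neighbours of a vertex.

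Praeger \cite{Praeger89} constructed $s$-arc-transitive digraphs for all $s$ and all valencies. In 1990 she asked whether an almost simple group can be both vertex-primitive and $2$-arc-transitive on a digraph \cite{Praeger90}. Giudici, Li and Xia \cite{GLX17} answered this in 2017 with a family of valency $6$, in which $G=\PSL_3(p^2)$ and $G_v=\A_6$. Giudici and Xia \cite{GX} then showed that every vertex-primitive $2$-arc-transitive digraph is a directed cycle, a direct power of an explicit digraph of diagonal type, or a direct power of an example with an almost simple group. So the almost simple groups are the heart of the matter.

Later work has restricted the possibilities. For almost simple primitive groups, the bound $s\le2$ was obtained for linear groups \cite{GLX19}, for alternating and symmetric groups by Pan, Wu and Yin \cite{PWY} (see also \cite{CCGLPX}), for symplectic groups \cite{CGP25}, and for exceptional groups \cite{CGP23,CY,YC}. Yin, Feng and Xia \cite{YFX} proved that an example with $s=2$ has at least $30758154560$ vertices. To our knowledge, no further example with an almost simple group has appeared.

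If $\Ga$ is $G$-vertex-primitive and $(G,2)$-arc-transitive, and the stabilizer $G_v$ is almost simple, then by \cite[Proposition 3.3 and Corollary 3.4]{GLX19} (see also \cite[Lemma 3.3]{YFX}) the socle $S$ of $G_v$ is one of the following:
\begin{itemize}
\item[(a)] $\A_6$;
\item[(b)] $\M_{12}$;
\item[(c)] $\Sp_4(q)$, with $q=2^f\ge4$;
\item[(d)] $\POm_8^+(q)$, with $q$ a prime power.
\end{itemize}

\vskip0.1in
\noindent{\bf Question A.} Which of these groups occur? Is the valency of a vertex-primitive $2$-arc-transitive digraph of an almost simple group bounded?
\vskip0.1in

Our main result is that all four types occur.

\begin{theorem}\label{Thm-1}
There is an absolute constant $p_0$ with the following property. Let $S$ be $\A_6$, $\M_{12}$, $\Sp_4(2^f)$ with $f\ge3$, or $\POm_8^+(p^f)$ with $p>p_0$ prime and $f\ge1$. Then there are a simple classical group $T$ and a $T$-vertex-primitive $(T,2)$-arc-transitive digraph such that $T_v$ is almost simple with socle $S$, as in Table~$\ref{tab}$. For each such $S$ of type {\rm(a)}, {\rm(b)} or {\rm(c)}, there are infinitely many such groups $T$.
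\end{theorem}

\begin{table}[ht]
\[\begin{array}{lllll}\hline
\text{Type} & T & T_v & \text{Arc stabilizer} & \text{Valency}\\ \hline
{\rm(a)} & \PSL_3(p),\ \PSU_3(p) & \A_6 & \A_5 & 6\\
{\rm(b)} & \Om_{55}(p) & \M_{12} & \M_{11} & 12\\
{\rm(c)},\ q=8 & \POm^\pm_{324}(p) & \Sp_4(8).3 & \SL_2(64).6 & 2016\\
{\rm(c)},\ q\ge16 & \POm^+_{q^4}(p) & \Sp_4(q).f & \SL_2(q^2).2f & q^2(q^2-1)/2\\
{\rm(d)} & \POm^\pm_n(q) & \POm_8^+(q).2^2 & \SO_7(q) & q^3(q^4-1)\\ \hline
\end{array}\]
\caption{The digraphs of Theorem~\ref{Thm-1}, for suitable $p$ and $n$.}\label{tab}
\end{table}

Thus the valency is unbounded. The examples of type (c) also come in large numbers.

\begin{theorem}\label{Thm-2}
Let $q=2^f\ge16$. For infinitely many primes $p$, one primitive action of $\POm^+_{q^4}(p)$ is the full automorphism group of at least $2^{q^2/(4f)-1}$ pairwise non-isomorphic $2$-arc-transitive digraphs of valency $q^2(q^2-1)/2$.
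\end{theorem}

For type (a) we determine exactly which prime fields give examples in dimension $3$.

\begin{theorem}\label{Thm-3}
Let $p$ be a prime, and let $T=\PSL_3(p)$ with $p\equiv1,4\pmod{15}$ or $T=\PSU_3(p)$ with $p\equiv11,14\pmod{15}$. There is a $T$-vertex-primitive $(T,2)$-arc-transitive digraph with vertex stabilizer $\A_6$ if and only if $2x^3-6x+1$ has a root in $\FF_p$. In each of the two cases this holds for infinitely many $p$.
\end{theorem}

For instance, $\PSL_3(79)$ and $\PSU_3(281)$ give examples. Our answer to the first part of Question A is not quite complete: we do not decide it for $\Sp_4(4)$, or for $\POm_8^+(q)$ in the finitely many characteristics $p\le p_0$.

As in \cite{GLX17}, we need a maximal subgroup $H=AB$ of $T$ whose factors are conjugate in $T$. In each type an outer automorphism $\tau$ of $H$ maps $A$ to $B$. For types (b)--(d) we choose an orthogonal representation that extends to $H\langle\tau\rangle$, but in which a determinant or a spinor norm keeps $\tau$ out of $T$. We then cancel this obstruction with an involution $c$ centralizing $A$, so that $c\tau$ lies in $T$ and still maps $A$ to $B$.

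Section 2 collects the tools. Types (a) and (b) are treated in Section 3, which proves Theorem~\ref{Thm-3}, and type (c) in Section 4, which proves Theorem~\ref{Thm-2}. Section 5 treats type (d) and finishes the proof of Theorem~\ref{Thm-1}.

\section{Preliminaries}

Let $V$ be a space with a nondegenerate symmetric bilinear form over a field $F$ of characteristic not $2$, and let $U$ be a nondegenerate subspace. We use the following notation.

\vskip0.05in
$D(U)$: the Gram determinant of $U$, modulo squares.

$\theta$: the spinor norm $\GO(V)\to F^*/F^{*2}$, taking the reflection in $x$ to $(x,x)$.

$c_U$: the isometry that is $-1$ on $U$ and $1$ on $U^\perp$.

$\Cos(T,H,g)$: the right cosets of $H$ in $T$, with $Hx\to Hy$ when $yx^{-1}\in HgH$.
\vskip0.05in

An isometry and its image modulo scalars are denoted by the same symbol. Forms and isometries defined over $\QQ$ can be reduced modulo all large primes, compatibly with $D$ and $\theta$.

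The first lemma is the method of \cite{GLX17}.

\begin{lemma}\label{fusion}
Let $T$ be a finite simple group with an almost simple maximal subgroup $H$ of socle $S$. Suppose that $H=AB$, where $B$ is maximal among the subgroups of $H$ not containing $S$, and that $A^g=B$ for some $g\in T$. Then $\Cos(T,H,g)$ is a $T$-vertex-primitive $(T,2)$-arc-transitive digraph of valency $|H:B|$.
\end{lemma}

\begin{proof}
No group is the product of two conjugate proper subgroups. So $A$ and $B$ are not conjugate in $H$, and $g\notin H=N_T(S)$. As $H^g/S^g$ is soluble, it follows that $S\not\le H^g$. Hence $H\cap H^g=B$ and $H^{g^{-1}}\cap H=A$. If $g^{-1}\in HgH$, these two groups would be conjugate in $H$. So the relation $\to$ is antisymmetric. Finally, the stabilizer $A$ of the arc $Hg^{-1}\to H$ is transitive on the out-neighbours of $H$, because $H=BA$.
\end{proof}

The next facts are standard; see \cite[Chapter 2]{KL} and \cite{Lam}. Their use in deciding which automorphisms of a subgroup are induced by a classical group is developed in \cite[Chapter 4]{BHR}.

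\begin{lemma}\label{spinor}
\begin{itemize}
\item[(i)] We have $\det c_U=(-1)^{\dim U}$ and $\theta(c_U)=D(U)$.
\item[(ii)] Both $D$ and $\theta$ are multiplicative over orthogonal sums. Scaling the form by $a$ multiplies $\theta(x)$ by $a$ if $\det x=-1$, and does not change it otherwise.
\item[(iii)] If $F$ is finite, then $\Om(V)=\ker\det\cap\ker\theta$.
\item[(iv)] Let $E/F$ be a finite separable extension and $h$ a nondegenerate symmetric form of dimension $m$ over $E$. Then $D(\Tr\circ h)=D(E)^mN_{E/F}(D(h))$, where $D(E)$ is the determinant of the trace form.
\end{itemize}
\end{lemma}

To prove maximality we use Aschbacher's theorem in the following form.

\begin{lemma}\label{Asch}
Let $F$ be finite of odd characteristic $p$, let $n=\dim V>8$ and $T=\POm(V)$. Let $S$ be an absolutely irreducible nonabelian simple subgroup of $\Om(V)$ with $|S|<|T|$, not realizable over a proper subfield of $F$. Suppose that
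\begin{itemize}
\item[(i)] $S$ has no proper subgroup whose index divides $n$ or is at most $\log_2n$;
\item[(ii)] over $\overline F$, the module $V$ is not a tensor product of two projective representations of $S$ of degree greater than $1$;
\item[(iii)] $S$ normalizes no absolutely irreducible extraspecial $2$-subgroup of $\GO(V)$.
\end{itemize}
Then either $N_T(S)$ is maximal in $T$, or there is a simple group $K$ with $S<K<T$. If $p$ is large in terms of $n$, then such a $K$ either is of Lie type in characteristic $p$, or has order prime to $p$. In the latter case its projective representation on $V$ lifts to $\CC$.
\end{lemma}

\begin{proof}
The assumptions exclude every geometric class in \cite[Theorem 1.2.1]{KL}. So a maximal subgroup containing $N_T(S)$ is almost simple, and its socle $K$ contains $S$. If $K$ is not of Lie type in characteristic $p$, then $|K|$ is bounded in terms of $n$ by \cite[Section 5.3]{KL}.
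\end{proof}

We refer to \cite[Table 5.2.A]{KL} for minimal permutation degrees. The Landazuri--Seitz lower bounds for projective representations in non-defining characteristic are in \cite[Table 5.3.A]{KL}.

\section{Stabilizers $(a)$ and $(b)$}

Let $A,B\cong\A_5$ represent the two classes of such subgroups of $\A_6$, so that $\A_6=AB$. Take a faithful unitary representation of $3.\A_6$ of degree $3$. Regard $A$ and $B$ as subgroups of $3.\A_6$; they meet in a dihedral group $Y$ of order $10$. Let $\pi$ be the average of the five elements of odd order in $Y$. It is an orthogonal projection of rank $1$.

\begin{lemma}\label{Val}
There is $t\in\CC$ with $t+t^{-1}\in\{-\frac12,-\frac74\}$ such that $g=1+(t-1)\pi$ conjugates $A$ to $B$.
\end{lemma}

\begin{proof}
Every automorphism of $Y$ extends to $\A_5$, so some isomorphism $A\to B$ is the identity on $Y$. It preserves traces, since the two irreducible characters of $\A_5$ of degree $3$ differ on $Y$. It is therefore induced by a unitary matrix $g$ centralizing $Y$. Up to a scalar, $g=1+(t-1)\pi$ with $|t|=1$ and $t\ne1$.

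Take an involution $a\in A\setminus Y$ and a unit vector $u$ fixed by $a$. Put $\alpha=(u,\pi u)$. This is the squared cosine of the angle between a $2$-fold axis and a non-perpendicular $5$-fold axis of an icosahedron. So $\alpha=(5\pm\sqrt5)/10$ and $\alpha(1-\alpha)=1/5$. With $y=t+t^{-1}$ we get
\[
\tr(aa^g)=4|1-\alpha+t\alpha|^2-1=(7+4y)/5\ge-1/5.
\]
The eigenvalues of $aa^g$ are $1,\zeta,\zeta^{-1}$, where $\zeta$ has order at most $5$. Hence the trace is $3$, $-1$, $0$, $1$ or $(1\pm\sqrt5)/2$. The inequality excludes $-1$ and $(1-\sqrt5)/2$. Applied to a Galois conjugate representation, it also excludes $(1+\sqrt5)/2$. Since $t\ne1$, the trace is $1$ or $0$, and $y$ is as stated.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{Thm-3}.}
Put $\epsilon=1$ in the linear case and $\epsilon=-1$ in the unitary case. By \cite[Tables 8.3--8.6]{BHR}, the subgroups $\A_6$ of $T$ are maximal, are conjugate in $\Aut(T)$, and arise by reducing the above representation modulo $p$. Let $Z$ be the subgroup of order $p-\epsilon$ in $\FF_{p^2}^*$, and let $t_0+t_0^{-1}=-1/2$. As $-15$ is a square modulo $p$ exactly when $\epsilon=1$, we have $t_0\in Z\setminus\{\pm1\}$.

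The reduction of $t$ is $t_0^{\pm1}$ or $t_0^{\pm2}$. So $g$ reduces to an element of ${\rm GL}_3(p)$ or ${\rm GU}_3(p)$ of determinant $t$, and its image lies in $T$ if and only if $t_0$ is a cube in $Z$. Writing $t_0=\xi^3$ and $x=\xi+\xi^{-1}$, we see that this is equivalent to the solubility of $x^3-3x=-1/2$ in $\FF_p$. In that case Lemma~\ref{fusion} gives a digraph.

Conversely, a $2$-arc $u\to v\to w$ in such a digraph gives a factorization $\A_6=T_{uv}T_{vw}$ into proper subgroups conjugate in $T$. By \cite[Proposition 3.3]{GLX19} they are groups $\A_5$ from the two classes. Since $A$ is self-normalizing in ${\rm PGL}_3(\overline\FF_p)$, this forces $g\in T$.

The cubic has three real roots. Apply Chebotarev's theorem to the field generated by these roots and the $15$th roots of unity. The identity and complex conjugation yield infinitely many suitable primes with $p\equiv1$ and $p\equiv14\pmod{15}$, respectively.\qed

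\vskip0.1in
We turn to $\M_{12}$.

\begin{lemma}\label{part-b}
Let $p$ be a sufficiently large prime modulo which $5$ and $6$ are nonsquares. Then $T=\Om_{55}(p)$ is vertex-primitive and $2$-arc-transitive on a digraph of valency $12$ with vertex stabilizer $\M_{12}$.
\end{lemma}

\begin{proof}
Let $M$ be a symmetric Hadamard matrix of order $12$, and put $\tau=M/\sqrt{12}$. Let $e_1,\dots,e_{12}$ be the standard basis, and put $f_i=\tau e_i$. The orthogonal maps preserving both frames $\{\pm e_i\}$ and $\{\pm f_i\}$ form a group $2.S$ with $S=\M_{12}$, and the frames afford the two actions of $S$ of degree $12$ \cite{Hall}. The involution $\tau$ interchanges the frames, so $S\langle\tau\rangle=\Aut(S)$. Let $A\cong\M_{11}$ be the stabilizer of $\pm e_1$, and let $B=A^\tau$. Then $S=AB$.

The group $\Aut(S)$ acts by conjugation on the space $Y$ of rational symmetric $12\times12$ matrices, preserving the form $\tr(XX')$. Let $Y_e$ be the space of traceless diagonal matrices, so that $D(Y_e)=12$, and let $Y_f=Y_e^\tau$. Since $(e_i,f_j)^2=1/12$, the spaces $\langle I\rangle$, $Y_e$ and $Y_f$ are mutually orthogonal. Let $V$ be the orthogonal complement of their sum. By \cite{Atlas}, $V$ affords the irreducible character $\chi$ of $S$ of degree $55$ with value $7$ on the class $2B$. We compute two determinants modulo squares.

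{\it The fixed space $V^+$ of $\tau$.} View $\QQ^{12}$ as a $6$-space over $E=\QQ[M]\cong\QQ(\sqrt3)$. Its form is $\Tr\circ h$ for an $E$-form $h$, and $D(h)$ has square norm by Lemma~\ref{spinor}(iv). The fixed space $Y^+$ of $\tau$ in $Y$ consists of the $h$-self-adjoint $E$-linear maps. It has dimension $21$ over $E$, and diagonalizing $h$ shows that $\tr_E(XX')$ has determinant $2^{15}D(h)^5$ on it. So $D(Y^+)=3$, again by Lemma~\ref{spinor}(iv). Now
\[
Y^+=V^+\perp\langle I\rangle\perp\{X+X^\tau\mid X\in Y_e\},
\]
and the last two summands have determinants $12$ and $2^{11}\cdot12$. Hence $\dim V^+=30$ and $D(V^+)=6$.

{\it The $A$-submodule $U=\{X\in V\mid Xe_1=0\}$.} Let $Y_0$ consist of the matrices in $Y$ with zero diagonal and zero first column. Then $\dim Y_0=55$ and $D(Y_0)=2^{55}$, and $U$ is the orthogonal complement in $Y_0$ of the projection of $Y_f$. A matrix $X\in Y_f$ has zero diagonal and satisfies $(Xe_1,Xe_1)=\tr(X^2)/12$. So projection to $Y_0$ scales the form on $Y_f$ by $5/6$. Hence $\dim U=44$ and $D(U)=2^{55}\cdot(5/6)^{11}\cdot12=5$.

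Now reduce modulo $p$. On $V$, both $-\tau=c_{V^+}$ and $c_U$ lie in $\SO(V)\setminus\Om(V)$. Therefore $N_T(S)=S$, while $g=-c_U\tau$ lies in $T$ and conjugates $A$ to $B$. By Lemma~\ref{fusion} it remains to show that $S$ is maximal.

The group $S$ has no proper subgroup of index less than $12$ or equal to $55$, and no nontrivial projective representation of degree less than $10$ in characteristic $p$. So Lemma~\ref{Asch} applies. Suppose $S<K<T$ with $K$ simple. If $p\nmid|K|$, then $K=\A_{12}$ or $\A_{56}$ by the tables of \cite{HM}. Otherwise, by \cite{Lubeck}, the self-dual module $V$ is the exterior square of the natural module of $\Om_{11}$, or the symmetric square of the natural module of $\Sp_{10}$.

But $S$ has no transitive action of degree $56$, and $2.S$ has no nontrivial self-dual representation of degree $10$. In the two remaining cases $\chi$ would be the exterior square of an irreducible character of degree $11$, and would take the value $-1$ on $2B$. This contradiction proves the lemma.
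\end{proof}

\section{Stabilizers $(c)$}

In this section $q=2^f\ge8$ and $S=\Sp_4(q)$. Then $\Aut(S)=S\langle\tau\rangle$, where $\tau$ is the standard graph-field automorphism of order $2f$, and $\tau^2$ is induced by $x\mapsto x^2$. Put $H=S\langle\tau^2\rangle$. Let $L=\SL_2(q^2)$ be a field extension subgroup of $S$, and put
\[
A=N_H(L)=L\langle\alpha\rangle,\qquad B=A^\tau,
\]
where $\alpha$ has order $2f$ and acts on $L$ as the field automorphism $x\mapsto x^2$. The groups $A\cap S=L.2$ and $B\cap S=\GO_4^-(q)$ are maximal in $S$, and their product is $S$ \cite{LPS90}. Hence $H=AB$, and $B$ is maximal in $H$ of index $q^2(q^2-1)/2$.

Let $\cP$, $\cL$ and $\cF$ be the sets of points, lines and flags of the symplectic quadrangle. We have $|\cP|=(q+1)(q^2+1)$, and $\tau$ interchanges $\cP$ and $\cL$. Let $F$ be a field of characteristic zero or large characteristic that contains $\sqrt{2q}$. We give permutation modules their standard forms.

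The adjacency operator $J$ of the incidence graph acts on $F^{\cP\cup\cL}$. It has the simple eigenvalues $\pm(q+1)$, eigenspaces $R_\pm$ for the eigenvalues $\pm\sqrt{2q}$, and kernel $N=N_\cP\perp N_\cL$; see \cite{PT}. Here
\[
\dim R_\pm=q(q+1)^2/2,\qquad \dim N_\cP=\dim N_\cL=q(q^2+1)/2,
\]
and these numbers are even. Projection to $F^\cP$ maps both $R_+$ and $R_-$ isomorphically onto one $H$-module $R$, halving the form. We have $F^\cP=\langle\mathbf 1\rangle\perp R\perp N_\cP$, where $\mathbf 1$ denotes an all-one vector. The three summands are absolutely irreducible for $S$, which has rank $3$ on $\cP$.

Let $\partial\colon F^{\cP\cup\cL}\to F^\cF$ send a point or line to the sum of the flags containing it. Then $({\rm im}\,\partial)^\perp$ is the Steinberg module, of dimension $q^4$.

\begin{hypothesis}\label{Hypo-c}
Let $q\ge16$. Let $p$ be a prime, sufficiently large in terms of $q$, such that $p\equiv1\pmod8$, $p\equiv2\pmod{q^2+1}$, and $q+1$ is a nonsquare modulo $p$. Put $F=\FF_p$ and $V=({\rm im}\,\partial)^\perp$.
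\end{hypothesis}

For $q\ge16$ the integer $q+1$ is not a square. So quadratic reciprocity and Dirichlet's theorem give infinitely many such primes. Note that $2$ and $q^2+1$ are squares modulo $p$, the latter because $q^2+1\equiv1\pmod8$.

\begin{lemma}\label{even}
The permutations induced by $\tau^2$ on $\cP$ and by $\tau$ on $\cF$ are even.
\end{lemma}

\begin{proof}
Both sets are unions of Bruhat cells $\FF_q^i$, on which $\tau^2$ acts by squaring the coordinates. For $i\ge1$ this map lies in the perfect group ${\rm GL}_{if}(2)$, so it is even. This proves the first claim.

On $\cF$, the map $\tau$ fixes the cell of size $1$, and interchanges the two cells of size $q^i$ for $i=1,2,3$. As $q^i$ is even, its sign on such a pair equals the sign of $\tau^2$ on one of the two cells, which is $1$. On the big cell, $\tau$ acts as an automorphism of a Sylow $2$-subgroup, whose centre $Z$ is elementary abelian of order $q^2$. So it acts as an element of a wreath product ${\rm AGL}_{2f}(2)\wr{\rm S}_{q^2}$, with the cosets of $Z$ as blocks. All elements of this group are even.
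\end{proof}

\begin{lemma}\label{norm-c}
Under Hypothesis~$\ref{Hypo-c}$, $D(V)$ is a square and $\tau\in\SO(V)\setminus\Om(V)$.
\end{lemma}

\begin{proof}
We have $(\partial x,\partial y)=(x,(q+1+J)y)$. So ${\rm im}\,\partial$ is the orthogonal sum of $\langle\mathbf 1\rangle$, $R_+$, $R_-$ and $N$, with their forms scaled by
\[
2(q+1),\qquad q+1+\sqrt{2q},\qquad q+1-\sqrt{2q},\qquad q+1.
\]
The isometry that is $1$ on $F^\cP$ and $-1$ on $F^\cL$ anticommutes with $J$ and with $\tau$. It therefore identifies $(R_-,\tau)$ with $(R_+,-\tau)$. Also $N_\cP$ is isometric to $N_\cL$. Hence
\[
D(V)=D({\rm im}\,\partial)=2(q+1)\cdot2|\cP|=q^2+1,
\]
which is a square.

By the same identification, $\tau$ has determinant $1$ and spinor norm $D(R_+)=D(R)$ on $R_+\perp R_-$. Scaling the two forms multiplies this norm by $1$ or by $(q+1)^2-2q=q^2+1$, so it does not change it.

On $R$ the element $\tau^2$ lies in $\Om(R)$, being a square in $\GO(R_+)$. On $F^\cP$ it lies in $\Om(F^\cP)$ by Lemma~\ref{even}. So it acts on $N_\cP$ as an element of $\Om(N_\cP)$. On $N$, the map $\tau$ is the product of this element and an isometric involution interchanging $N_\cP$ and $N_\cL$. Thus it has determinant $1$ and spinor norm $D(N_\cP)$ there, and scaling has no effect.

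Altogether, $\tau$ has determinant $1$ on ${\rm im}\,\partial$, and its spinor norm there is
\[
D(R)D(N_\cP)=|\cP|=(q+1)(q^2+1),
\]
a nonsquare. Since $\tau\in\Om(F^\cF)$ by Lemma~\ref{even}, the same is true on $V$.
\end{proof}

\begin{lemma}\label{cent-c}
Under Hypothesis~$\ref{Hypo-c}$, $A$ is centralized by an elementary abelian $2$-group $C\le\SO(V)$ of rank at least $q^2/(4f)$, such that $C\not\le\Om(V)$ and $-1\notin C$.
\end{lemma}

\begin{proof}
The group $L$ has $q^2/2$ irreducible characters $\pi_\nu=\pi_{\nu^{-1}}$ of degree $q^2-1$, where $\nu$ is a nontrivial character of a torus of order $q^2+1$. On a non-identity element $x$ of this torus, $\pi_\nu(x)=-\nu(x)-\nu(x)^{-1}$, and the Steinberg character of $S$ has value $1$. On every other non-identity class of $L$, one of the two characters vanishes. So the multiplicity of $\pi_\nu$ in $V$ is
\[
\frac{q^4(q^2-1)+q^2(q^2-1)}{|L|}=1.
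\]

Since $p\equiv2\pmod{q^2+1}$, the orbits of $\langle\alpha\rangle$ on the $\pi_\nu$ are the Galois orbits over $F$. Each orbit therefore gives an $A$-submodule $W$ of $V$ that is irreducible for $L$. There are at least $q^2/(4f)$ of them. They are nondegenerate and mutually orthogonal, because the $\pi_\nu$ are self-dual and have multiplicity $1$. The order of $2$ modulo any divisor $m>1$ of $2^{2f}+1$ is divisible by $4$. So every orbit has even length, and every $W$ has even dimension. Let $C$ be generated by the involutions $c_W$. Then $C\le\SO(V)$, and $-1\notin C$ since the spaces $W$ do not span $V$.

Take the $W$ belonging to a faithful $\nu$. Then $E=\End_L(W)$ is a field of degree $2f$ over $F$, and consists of self-adjoint maps. So the form on $W$ is $\Tr\circ h$ for a unique $E$-form $h$. The element $\alpha$ acts semilinearly, inducing a generator of ${\rm Gal}(E/F)$, and $\alpha^{2f}=1$. By Galois descent, $W$ has an $E$-basis fixed by $\alpha$. The Gram matrix of $h$ in this basis has entries in $F$, so its determinant has square norm. By Lemma~\ref{spinor}(iv),
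\[
D(W)=D(E)^{q^2-1}=D(E).
\]
This is a nonsquare, since the Frobenius map permutes the $2f$ embeddings of $E$ as an odd permutation. Thus $c_W\notin\Om(V)$.
\end{proof}

For $q=8$ the number $q+1$ is a square, and we use a different module.

\begin{lemma}\label{q=8}
Let $q=8$, $F=\QQ$ and $V=R_+$, of dimension $324$. Then $\det\tau=-1$ on $V$, and $V$ has an $A$-submodule $W$ of dimension $65$.
\end{lemma}

\begin{proof}
The involution $\sigma=\tau^3$ is a polarity with $65$ absolute points and $65$ absolute lines. So
\[
130=\tr(\sigma J)=2\cdot9+2\cdot4\,\tr(\sigma|_V),
\]
and $\sigma$ has trace $14$ on $V$. Its $(-1)$-eigenspace has dimension $155$, whence $\det\tau=-1$.

The group $L$ is transitive on $\cP$ with stabilizer $2^6{:}7$. Its permutation character is $1+\psi+2(\psi_0+\psi_1+\psi_2+\psi_3)$, where $\psi(1)=64$ and $\psi_i(1)=65$. Here $\psi_0$ is rational, and $\alpha$ permutes $\psi_1,\psi_2,\psi_3$ cyclically. The only $\alpha$-invariant summand of degree $324$ is $\psi+\psi_0+\psi_1+\psi_2+\psi_3$. Take $W$ to afford $\psi_0$.
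\end{proof}

\begin{lemma}\label{max-c}
Let $p$ be sufficiently large in terms of $q$. Let $V$ be the $\FF_pS$-module $R_+$ if $q=8$, and the Steinberg module if $q\ge16$. Then $N_T(S)$ is maximal in $T=\POm(V)$.
\end{lemma}

\begin{proof}
Put $n=\dim V$. In characteristic not $2$, a nontrivial projective representation of $S$ has degree at least $d=q(q-1)^2/2\ge196$. Also $n<d(d-3)/2$. This gives condition (ii) of Lemma~\ref{Asch}. Condition (i) holds since the minimal degree of $S$ is $(q+1)(q^2+1)\ge585$, and $S$ has no proper subgroup of $2$-power index \cite{Guralnick}.

Suppose that (iii) fails for an extraspecial group $Q$. Then $n=q^4$, and $Q/Z(Q)$ has dimension $8f$ over $\FF_2$. Let $M$ be a minimal $S$-submodule of it. Over $\overline\FF_2$, it is a sum of Galois conjugates of $\bigotimes_{i\in I}X^{\tau^i}$, where $X$ is the natural module and $I\subseteq\ZZ/2f\ZZ$. So $\dim M=4^{|I|}f/j$, where $j$ is the number of even translations preserving $I$. If $I$ contained residues of both parities, then $|I|\ge2j$ and $\dim M\ge16f$, which is too large.

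Hence the highest weight is a multiple of a fundamental weight. So some nonzero vector of $M$ is fixed by the perfect group $P'=[q^3]{:}\SL_2(q)$, for a maximal parabolic subgroup $P$. The stabilizer of this vector is $S$, or lies between $P'$ and $P$. It has no subgroup of index $2$, so it centralizes a preimage $x\in Q$ of the vector. The $S$-conjugates of $x$ are thus distinct modulo $Z(Q)$. Together with $1$ they are linearly independent in $\End(V)$. Their sum is then a nonscalar endomorphism commuting with $S$, a contradiction.

So Lemma~\ref{Asch} applies. Suppose $S<K<T$ with $K$ simple. As $K$ has an element of order $q^2+1$, it is not sporadic, is not the Tits group, and has no exceptional multiplier.

If $K=\A_m$, then $m>d$ and $n<m(m-3)/2$. Spin characters are too large, so $n=m-1$ by \cite{Rasala}. Then $S$ is transitive of degree $325$ or $q^4+1$, which is impossible.

Let $K$ be of Lie type in odd characteristic. Since it contains $S$, either $K$ is classical of dimension $m\ge d$, or $K$ has type $E_8$ and $n=324$. If its characteristic is not $p$, its Landazuri--Seitz bound exceeds $n$. If its characteristic is $p$, then by \cite{Lubeck} $K$ is classical and $V$ is its natural module, so $K=T$.

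Finally, let $K$ be of Lie type in characteristic $2$. If $n=q^4$, then by the classification of characters of prime power degree \cite{MZ}, $V$ is the Steinberg module of $K$. So $S$ contains a Sylow $2$-subgroup of $K$. By Tits' lemma $S$ lies in a proper parabolic subgroup, and so $O_2(S)\ne1$, a contradiction. If $n=324$, then $K$ has Landazuri--Seitz bound at most $324$ and an element of order $65$. This leaves $\PSL_2(64)$, $\PSU_4(4)$, $\PSU_5(4)$ and $\Sp_4(8)$. Only the last has order divisible by $49$, so $K=S$, again a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{Thm-2}.}
Assume Hypothesis~\ref{Hypo-c}, and let $T=\POm(V)$. By Lemma~\ref{norm-c}, $V$ has plus type, $-1\in\Om(V)$ and $N_T(S)=H$. By Lemma~\ref{max-c}, $H$ is maximal in $T$. Let $C$ be as in Lemma~\ref{cent-c}. For each $c\in C\setminus\Om(V)$ we have $c\tau\in T$ and $A^{c\tau}=B$. So by Lemma~\ref{fusion}, $\Ga_c=\Cos(T,H,c\tau)$ is a $T$-vertex-primitive $(T,2)$-arc-transitive digraph of the stated valency. There are at least $2^{q^2/(4f)-1}$ choices of $c$.

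In $\Ga_c$, the only out-neighbour of $v=H$ fixed by $B$ is $Hc\tau$. If $\Ga_c=\Ga_{c'}$, then the image of $cc'$ lies in $C_H(A)=1$. Since $-1\notin C$, this gives $c=c'$.

By the theorem of Cameron, Praeger, Saxl and Seitz \cite{CPSS}, the order of a point stabilizer in a finite primitive group is bounded in terms of any nontrivial subdegree. So $|\Aut\Ga_c:T|$ is bounded in terms of $q$. For large $p$, the simple group $T$ is therefore normal in $\Aut\Ga_c$, and is its socle. Thus every isomorphism $\Ga_c\to\Ga_{c'}$ normalizes $T$.

As $F$ is a prime field, $\Aut(T)\le{\rm PGL}(V)$, in which $S$ has trivial centralizer. So the normalizer of $T$ in the symmetric group on the vertices is $T\Aut(S)=T\cup T\tau$. But $\tau$ fixes $v$ and interchanges the $H$-classes of $A$ and $B$. In every $\Ga_c$, the stabilizers in $H$ of the out-neighbours of $v$ are the conjugates of $B$. Hence every isomorphism $\Ga_c\to\Ga_{c'}$ lies in $T$. It follows that $\Aut\Ga_c=T$, and that the $\Ga_c$ are pairwise non-isomorphic.\qed

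\section{Stabilizers $(d)$}

In this section $q=p^f$ with $p$ odd, and $S=\POm_8^+(q)$. Let $\bS$ be the split adjoint group of type $D_4$, and put $H=\bS(\FF_q)=S.2^2$. We use the roots $\pm e_i\pm e_j$, so that $\rho=(3,2,1,0)$. Let $\tau,\tau',\tau''$ be the involutions in the standard group of graph automorphisms, where $\tau$ changes the sign of $e_4$. Put
\[
A=C_H(\tau'),\qquad B=C_H(\tau'')=A^\tau.
\]
Then $A\cong\SO_7(q)$ and $A\cap B=G_2(q)$. Comparing orders gives $H=AB$ and $|H:B|=q^3(q^4-1)$. Moreover, $B$ is the normalizer in $H$ of the maximal subgroup $\Om_7(q)$ of $S$. So it is maximal among the subgroups of $H$ not containing $S$.

\begin{hypothesis}\label{Hypo-d}
Let $k\equiv3\pmod8$ with $11\le k\le p-4$. Let $V$ be the Weyl module over $\FF_q$ of highest weight $\lambda=(k-3,2,0,0)$. Put $l=\lambda+\rho=(k,4,1,0)$.
\end{hypothesis}

The weight $\lambda$ lies in the root lattice, so $V$ is an $\bS$-module. It also lies in the closure of the lowest alcove, so $V$ is irreducible \cite[II.5.6]{Jantzen}. The dimension of $V$ is $n=\delta(l)$, where
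\[
\delta(x)=\frac1{4320}\prod_{i<j}(x_i^2-x_j^2).
\]
Thus $n=k^2(k^2-1)(k^2-16)/18\equiv4\pmod8$.

Let $\langle\ ,\ \rangle$ be the contravariant form on the integral Weyl module. Since $-1$ lies in the Weyl group, the Chevalley involution is induced by an element $n_0\in\bS(\ZZ)$. Then $(x,y)=\langle x,n_0y\rangle$ is an invariant symmetric form with the same determinant. We let $\tau$ act on the integral Weyl module so that it fixes a highest weight vector. It then preserves both forms.

\begin{lemma}\label{det-d}
Under Hypothesis~$\ref{Hypo-d}$, $\det\tau=-1$ on $V$. Moreover, $V$ has a nondegenerate $A$-submodule $W$ of odd dimension, defined over $\FF_p$.
\end{lemma}

\begin{proof}
In characteristic zero, Weyl's character formula for improper orthogonal transformations \cite[Chapter VII]{Weyl} shows that the trace of $\tau$ is the dimension of the $\Sp_6$-module of highest weight $(k-3,2,0)$. This dimension is
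\[
k(k^2-1)(k^2-16)/12\equiv2\pmod4.
\]
As $4\mid n$, the $(-1)$-eigenspace of $\tau$ has odd dimension. The same then holds in odd characteristic.

Put $j=(k-5)/2$. Triality carries $A$ to the standard subgroup $\SO_7$, and $\lambda$ to $(j+2,j+2,j,\pm j)$. By the branching rule, the restriction of the character of $V$ is the sum of the Weyl characters of type $B_3$ with highest weights $(j+2,b,j)$, for $b=j,j+1,j+2$. Since $2j+9=k+4\le p$, these weights lie in the closure of the lowest alcove. So the restriction is a direct sum of three non-isomorphic, self-dual, irreducible Weyl modules \cite[II.5.6, II.6.17]{Jantzen}. The summand with $b=j+1$ has dimension $k^2(k^2-4)(k^2-16)/45$, which is odd.
\end{proof}

\begin{lemma}\label{disc-d}
Under Hypothesis~$\ref{Hypo-d}$, $D(V)=6(k-2)(k+3)$.
\end{lemma}

\begin{proof}
Apply Jantzen's sum formula \cite[II.8.17--8.19]{Jantzen} at every prime and take dimensions. This shows that the determinant of the contravariant form is, modulo squares,
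\[
\prod_{\beta>0}\ \prod_{0<j<(l,\beta)}j^{\,\delta(l-j\beta)},
\]
where $\beta$ runs over the positive roots. Let $x$ be an integer vector with even coordinate sum. Since $4320=2^5\cdot135$, the number $\delta(x)$ is odd exactly when $x$ has two odd coordinates whose squares are incongruent modulo $16$, and two even coordinates that are incongruent modulo $4$.

The roots $e_i+e_4$ and $e_i-e_4$ contribute equal factors, which cancel. For $\beta=e_1\pm e_3$, the vector $l-j\beta$ has coordinates $4$ and $0$, so all exponents are even. They are also even for $e_2-e_3$. For $e_2+e_3$, the exponent is odd just when $j=2$ or $3$. For both of $e_1\pm e_2$, it is odd just when $j\equiv1$ or $6\pmod8$. The factors of these two roots with $j<k-4$ cancel, leaving $j=k-2$ and $j=k+3$.
\end{proof}

\begin{lemma}\label{inside-d}
If $p$ is sufficiently large, then $k$ can be chosen in Hypothesis~$\ref{Hypo-d}$ so that $T=\POm(V)$ satisfies $N_T(S)=H$ and $c_W\tau\in T$.
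\end{lemma}

\begin{proof}
Both $H$ and $c_W\tau$ lie in $\SO(V)$. We first arrange that their images lie in $T$.

Suppose that $f$ is odd. There are about $p/8$ admissible values of $k$, and they form an arithmetic progression. By the standard estimate for incomplete character sums \cite[Chapter 12]{IK}, the sum of the Legendre symbols of $6(k-2)(k+3)$ over these values is $O(\sqrt p\log p)$. So by Lemma~\ref{disc-d} we can choose $k$ with $D(V)$ a nonsquare in $\FF_p$, and hence in $\FF_q$. Then $\SO(V)=\Om(V)\times\langle-1\rangle$, and $T={\rm PSO}(V)$.

Suppose that $f$ is even, and take any $k$. As $c_W\tau$ is defined over $\FF_p$, its spinor norm is a square in $\FF_q$. The group $H$ is generated by $S$ and the elements $\nu(a)$, where $\nu$ is a coweight and $a\in\FF_q^*$. The spinor norm of $\nu(a)$ is $a^e$, where $e$ is the sum of the positive numbers $(\mu,\nu)$ as $\mu$ runs over the weights of $V$ with multiplicity. As in \cite{JS}, the Casimir operator gives
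\[
e\equiv\frac12\sum_\mu(\mu,\nu)^2=\frac{(\nu,\nu)\,n\,\big((l,l)-(\rho,\rho)\big)}{2\cdot28}=\frac{(\nu,\nu)\,n\,(k^2+3)}{56}\pmod2.
\]
Here $(\nu,\nu)$ is an integer, and $4$ divides both $n$ and $k^2+3$. So $e$ is even and $H\le\Om(V)$.

By Steinberg's theorem \cite[Section 5.4]{KL}, the stabilizer in $\Aut(S)$ of the isomorphism class of $V$ is $H\langle\tau\rangle$. Both $\tau$ and $-\tau$ have determinant $-1$, so $N_T(S)=H$.
\end{proof}

\begin{lemma}\label{max-d}
Under Hypothesis~$\ref{Hypo-d}$ with $p$ sufficiently large, $N_T(S)$ is maximal in $T=\POm(V)$.
\end{lemma}

\begin{proof}
We check the assumptions of Lemma~\ref{Asch}. As $\lambda$ is $p$-restricted, $V$ is not realizable over a proper subfield. Condition (i) holds since $n<p^6$, while the minimal degree of $S$ exceeds $q^6$. Condition (iii) holds since $n$ is not a power of $2$.

For (ii), suppose that $V=V_1\otimes V_2$ with both factors nontrivial. Extend the $V_i$ to $q$-restricted modules for the simply connected cover $\widehat\bS$ of $\bS$. A tensor product of two nontrivial $p$-restricted irreducible modules is reducible, because the endomorphism algebra of each has the simple self-dual Lie algebra as both a submodule and a quotient. So the nontrivial Steinberg factors of $V_1$ and $V_2$ involve different Frobenius twists. Then $V_1\otimes V_2$ is $q$-restricted but not $p$-restricted, a contradiction.

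Suppose that $S<K<T$ with $K$ simple. For large $p$, the group $K$ is not sporadic. If $K=\A_m$, then $m>q^6>n+2$, which is impossible. If $K$ is of Lie type in another characteristic, then by the Landazuri--Seitz bound for $S$ it is classical of dimension at least $q^4$. Its own Landazuri--Seitz bound then exceeds $n$.

So $K$ is of Lie type in characteristic $p$. Let $\bK$ be the corresponding simply connected algebraic group. The module $V$ extends to $\bK$, and by (ii) it is tensor indecomposable and a Frobenius twist of a restricted module. Since $S$ is irreducible on $V$, the image of $\widehat\bS(\FF_q)\to\bK$ lies in no proper parabolic subgroup.

This homomorphism therefore extends to a morphism $\widehat\bS\to\bK$. Indeed, if $\bK$ is classical, its natural module restricts to an irreducible module, or to an orthogonal sum of nondegenerate irreducible modules. Each of these extends to $\widehat\bS$ together with its form. If $\bK$ is exceptional, the extension exists for large $p$ by the theorem of Seitz and Testerman \cite{ST}.

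Thus $\bK$ has a closed subgroup of type $D_4$ that is irreducible on $V$. Seitz \cite[Theorem 1 and Table 1]{Seitz} and Testerman \cite{Testerman} classified the proper closed connected subgroups that are irreducible on a restricted, tensor indecomposable module other than a natural module or its dual. (The later correction \cite{CT} concerns only subgroups of type $B_m$.) For a subgroup of type $D_4$ and $p>3$, the module must be an exterior power of an $8$-dimensional one. As $n>70$, either $V$ is natural for $\bK$, or $\bK$ has type $D_4$.

In the first case $K=T$. In the second, $K={}^eD_4(q')$ with $q'\le q$, because $V$ is realized over $\FF_q$; see \cite[5.4.6, 5.4.7]{KL}. Since $|S|$ divides $|K|$, this gives $K=S$. Both are contradictions.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{Thm-1}.}
Type (a) follows from Theorem~\ref{Thm-3}. Type (b) follows from Lemma~\ref{part-b} and Dirichlet's theorem. Type (c) with $q\ge16$ was constructed in the proof of Theorem~\ref{Thm-2}.

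Let $S=\Sp_4(8)$, and take $V$ and $W$ as in Lemma~\ref{q=8}. The rational isometry $g=c_W\tau$ has determinant $1$. Reduce modulo any of the infinitely many large primes at which $\theta(g)$ is a square, and let $T=\POm(V)$. Then $g\in T$ and $A^g=B$. Since $\det(\pm\tau)=-1$, we have $N_T(S)=S\langle\tau^2\rangle$. Now Lemmas~\ref{max-c} and \ref{fusion} give the digraph.

Finally, let $S=\POm_8^+(p^f)$. The lower bounds on $p$ in Lemmas~\ref{inside-d} and \ref{max-d} do not depend on $f$ or $k$; let $p_0$ be the larger of them. For $p>p_0$, these lemmas show that $H=AB$ is maximal in $T$, and that $c_W\tau\in T$ conjugates $A$ to $B$. Lemma~\ref{fusion} gives a digraph of valency $q^3(q^4-1)$.\qed

\end{document}
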